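# Mapping class group orbits of de Rham and continuous bounded classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bargagnati, Bertolotti, Capovilla and Milizia proved that, among the continuous degree-two bounded classes of a closed surface, the Euler line is the only nonzero finite-dimensional subspace invariant under the whole mapping class group. We determine exactly which subgroups have this property. For de Rham classes they are the infinite subgroups. For continuous classes they are the subgroups with no periodic pair of pants. The first result follows because the de Rham spaces of all negatively curved metrics, up to isotopy and scale, are linearly independent modulo the Euler class. This also answers two questions of those authors. For the second, we show that every orbit of continuous classes is discrete, and we determine every stabilizer up to finite index.

## 1. Introduction

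Let $\Sigma$ be a closed connected oriented surface of genus at least two, with fundamental group $\Gamma$ and mapping class group $\mathrm{Mod}$. Let $e\in H^2_b(\Gamma)$ be the real bounded Euler class.

For a smooth negatively curved metric $g$, integration over geodesic triangles defines a map $\Psi_g\colon\Omega^2(\Sigma)\to H_b^2(\Gamma)$. Write $\mathcal D_g$ for its image and $\mathcal D$ for the span of all the $\mathcal D_g$. Let $\mathcal C$ be the space of classes represented by a continuous cocycle on distinct triples in $\partial\Gamma$, called $CH^2_b(\Gamma)$ in [BBCM]. The spaces $\mathbb Re\subset\mathcal D\subset\mathcal C$ are $\mathrm{Mod}$-invariant.

### Previous results

Barge and Ghys [BG] proved that $\Psi_g$ is injective. The main theorem of Bargagnati, Bertolotti, Capovilla and Milizia [BBCM, Theorem 4] says that $\mathbb Re$ is the only nonzero finite-dimensional $\mathrm{Mod}$-invariant subspace of $\mathcal C$. This fails in $H^2_b(\Gamma)$, by work of Fournier-Facio and Wade [FW]. Questions 5 and 6 of [BBCM] ask how $\mathcal D_g$ depends on a hyperbolic metric $g$, and whether it is $\mathrm{Mod}$-invariant.

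Frigerio and Hadžiosmanović [FH] proved that the bounded area class $\Psi_g(dA_g)$ recognizes constant curvature. They also showed that, in nonconstant curvature, its $\mathrm{Mod}$-orbit spans an infinite-dimensional space.

Gogolev and Rodriguez Hertz [GRH] proved a weighted marked length spectrum rigidity theorem for pairs of metrics. Applied to weights given by 1-forms, their work yields the case $k=2$ of Theorem B below. Our application uses all $k$, and our method is different.

### New results

Fix an auxiliary hyperbolic metric. A *pair of pants* is a component of the complement of a geodesic multicurve that is homeomorphic to a thrice-punctured sphere. Mapping classes act on closed geodesics and geodesic subsurfaces by taking geodesic representatives.

**Theorem A.** *Let $H$ be any subgroup of $\mathrm{Mod}$.*

1. *The line $\mathbb Re$ is the only nonzero finite-dimensional $H$-invariant subspace of $\mathcal D$ if and only if $H$ is infinite.*
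2. *The line $\mathbb Re$ is the only nonzero finite-dimensional $H$-invariant subspace of $\mathcal C$ if and only if no pair of pants has finite $H$-orbit. If some pair of pants has finite orbit, a finite-index subgroup of $H$ fixes an infinite-dimensional subspace of $\mathcal C$ pointwise.*
3. *Every relatively compact $H$-orbit in $\mathcal C$ is finite. In particular, $H$ acts through a finite group on every finite-dimensional invariant subspace of $\mathcal C$.*

Thus a single Dehn twist suffices for de Rham classes. For continuous classes, a single pseudo-Anosov element suffices, and so does the stabilizer of any simple closed curve.

Theorem A follows from two structural results. Call two metrics *equivalent* if they differ by a constant factor and a diffeomorphism isotopic to the identity.

**Theorem B.** *Let $g_1,\dots,g_k$ be pairwise inequivalent negatively curved metrics. If $\sum_i\Psi_{g_i}(\omega_i)\in\mathbb Re$, then each $\omega_i$ is a constant multiple of the curvature form $K_{g_i}dA_{g_i}$. Consequently*
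$$\mathcal D/\mathbb Re=\bigoplus_{[g]}\ \mathcal D_g/\mathbb Re .$$

This answers both questions of [BBCM]. Distinct points of Teichmüller space give spaces that are independent modulo $e$. A mapping class preserves $\mathcal D_g$ exactly when it is represented by an isometry of $g$.

Theorem B also strengthens the results of [FH]. The bounded area classes of inequivalent metrics of nonconstant negative curvature are linearly independent, and each determines its metric up to isotopy.

**Theorem C.** *To every $f\in\mathcal C$ one can associate, equivariantly, a possibly empty set $Z(f)\subset\Sigma$. It is a finite disjoint union of simple closed geodesics and compact subsurfaces with geodesic boundary, and the following hold.*

1. *$Z(f)=\Sigma$ if and only if $f\in\mathbb Re$.*
2. *The group $T(f)$ generated by the Dehn twists about simple closed geodesics in $Z(f)$ is a finite-index subgroup of the stabilizer of $f$.*
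3. *There is $\varepsilon>0$ such that distinct points of $\mathrm{Mod}\cdot f$ are at distance at least $\varepsilon$.*

For a 1-form $\alpha$, let $q^g_\alpha$ be the homogeneous quasimorphism obtained by integrating $\alpha$ over closed $g$-geodesics.

**Corollary D.** *If $H\le\mathrm{Mod}$ is infinite, every finite-dimensional $H$-invariant subspace of the span of all the $q^g_\alpha$ consists of homomorphisms.*

## 2. Preliminaries

Let $X$ be the universal cover of $\Sigma$. For every negatively curved metric on $\Sigma$, we identify the ideal boundary of $X$ with $S^1=\partial\Gamma$. The group $\Gamma$ acts minimally on $S^1$. It acts properly and cocompactly on the space $\Theta$ of distinct triples in $S^1$.

By [BM] and [BBCM, §2.4 and Lemma 3.4], $\mathcal C$ is identified with the space of continuous, alternating, $\Gamma$-invariant cocycles $f\colon\Theta\to\mathbb R$, with the supremum norm. A mapping class $\phi$ acts isometrically by $\phi f=f\circ\tilde\phi^{-1}$, where $\tilde\phi$ is the boundary map of any lift. The line $\mathbb Re$ consists of the locally constant cocycles, that is, the multiples of the orientation cocycle $\mathrm{Or}$.

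We recall why $\mathcal D\subset\mathcal C$ in variable curvature. Let $F(p,q,r)$ be the integral of the lift $\tilde\omega$ over the oriented $g$-geodesic triangle with vertices in $\bar X=X\cup S^1$. Put $F=0$ if two vertices coincide. By Gauss–Bonnet, the integral of $|K|\,dA$ over a triangle is $\pi$ minus the angle sum. It is therefore bounded, and continuous on distinct triples of $\bar X$. The indicator functions of converging triangles converge almost everywhere, so Scheffé's lemma shows that $F$ is continuous on distinct triples. By Stokes' theorem and continuity, $F$ is a bounded cocycle on $\bar X$.

A probability measure $m$ on $\bar X$ gives the group cocycle
$$(\gamma_0,\gamma_1,\gamma_2)\mapsto\int F(\gamma_0p_0,\gamma_1p_1,\gamma_2p_2)\,dm^3.$$
Its bounded class is independent of $m$, by the usual prism homotopy. Comparing a Dirac mass in $X$ with Lebesgue measure on $S^1$ shows that $\Psi_g(\omega)=F|_\Theta$. In particular, $\Psi_g(K_gdA_g)=-\pi\,\mathrm{Or}$.

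We also recall the Barge–Ghys argument for injectivity. If $\Psi_g(\omega)=0$, then $\omega=d\alpha$ and $q^g_\alpha$ is a homomorphism. After subtracting a closed form, $\alpha$ integrates to zero on all closed geodesics. Such a form is exact [CS, Corollary 1.5], so $\omega=0$.

## 3. Proof of Theorem B

The idea is that a cocycle in $\mathcal D_g$ is Hölder, of every exponent less than one, in the visual angle of $g$. The visual angles of inequivalent metrics are so singular with respect to each other that no cancellation can occur.

Constants denoted by $C$ may change from line to line.

### 3.1. Jacobi field estimates

Fix $g$ with $-b^2\le K\le-a^2<0$. In polar coordinates about $q\in X$, the metric is $dt^2+j(t,\theta)^2d\theta^2$, where
$$j''+Kj=0,\qquad j(0)=0,\qquad j'(0)=1.$$
Comparison gives $j\ge\sinh(at)/a$ and $a\le j'/j\le b\coth(bt)$. In particular,
$$j(t,\theta)\le e^{-a(s-t)}j(s,\theta)\qquad(t\le s).\tag{1}$$
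If $w$ is the lift of a smooth function on $\Sigma$, then $|\partial_\theta w|\le Cj$.

When $p$ has coordinates $(t,\theta)$, write $j(q,p)=j(t,\theta)$, and put
$$\delta(q,p)=\frac1{1+j(q,p)}.$$
Thus $\delta(q,p)\le Ce^{-a\,d(p,q)}$.

**Lemma 1.** *The function $\delta$ is symmetric, and $\log\delta$ is uniformly Lipschitz in each variable. If $q$ is within distance $R$ of $[p,r]$, then*
$$\delta(p,r)\le C_R\,\delta(p,q)\,\delta(q,r).$$

*Proof.* Parametrize $[p,r]$ by arclength as $c(t)$, and set $u(t)=j(p,c(t))$ and $v(t)=j(r,c(t))$. The Wronskian $u'v-uv'$ is constant. Evaluating it at the endpoints gives
$$j(p,r)=j(r,p)=u'v-uv'\ge2a\,uv.$$
Also $j(p,r)\ge\max(u,v)$. This proves symmetry, and the inequality when $q\in[p,r]$. The general inequality then follows from the Lipschitz property, which we now prove.

The radial derivative $j'/(1+j)$ is bounded. For $W=\partial_\theta j$, differentiating the Jacobi equation gives
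$$(W'j-Wj')'=-(\partial_\theta K)\,j^2,\qquad W(0)=W'(0)=0.$$
By (1), $|W'j-Wj'|\le Cj^3$, so $|(W/j)'|\le Cj$. Since $W/j\to0$ as $t\to 0$, a second use of (1) gives $|W|\le Cj^2$. The angular component of $\nabla\log\delta$ has size $|W|/(j(1+j))$, which is therefore bounded. ∎

Fix $\omega$, write $\tilde\omega=w\,dA$, and choose any smooth primitive $\eta$ of $\tilde\omega$ on $X$. The function $B(p,q)=\int_{[p,q]}\eta$ is smooth on $X\times X$.

**Lemma 2.** *For $0<\tau<1$ and unit vectors $V'\in T_pX$ and $V\in T_qX$,*
$$|D_{V'}D_VB(p,q)|\le C_\tau\,\delta(p,q)^\tau .$$

*Proof.* By continuity we may assume $p\neq q$. Let $(\ell,\theta)$ be the polar coordinates of $p$ about $q$. Let $n_\theta\in T_qX$ be the unit normal to the direction $\theta$. The solution of the Jacobi equation with $Y(0)=1$ and $Y(\ell)=0$ is
$$Y(t)=j(t,\theta)\int_t^\ell j(s,\theta)^{-2}\,ds .$$
Moving $q$ in direction $V$ varies the segment with normal variation field $\langle V,n_\theta\rangle Y$. Stokes' theorem gives
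$$D_VB=\eta(V)\pm\langle V,n_\theta\rangle A(\ell,\theta),\qquad A=\int_0^\ell w(t,\theta)Y(t)\,dt,$$
with a fixed sign.

Since $Y$ is nonnegative and convex, $0\le Y\le1$. By (1), $jY\le1/(2a)$. The function $Y_\theta=\partial_\theta Y$ vanishes at $0$ and $\ell$, and satisfies
$$Y_\theta''+KY_\theta=-(\partial_\theta K)Y.$$
The right side is uniformly bounded. As $K\le-a^2$, the maximum principle gives $|Y_\theta|\le C$. Also $|(\partial_\theta w)Y|\le C$. Therefore $|A|+|\partial_\theta A|\le C\ell$.

Moreover $\partial_\ell Y(t)=j(t,\theta)/j(\ell,\theta)^2$, so $|\partial_\ell A|\le C\ell/j(\ell,\theta)$.

The vectors $\partial_\ell$ and $j^{-1}\partial_\theta$ are orthonormal at $p$. Hence $|D_{V'}D_VB|\le C\ell/j(p,q)$. The lemma follows because $j(p,q)\ge\sinh(a\ell)/a\ge\ell$. ∎

Fix $o\in X$ and a word metric on $\Gamma$, with spheres $S_n$. Put $\delta_g(\gamma)=\delta(o,\gamma o)$. Let $O(\gamma)\subset S^1$ be the set of endpoints of word-geodesic rays from $1$ through $\gamma$. For each $n$, the sets $O(\gamma)$ with $\gamma\in S_n$ cover $S^1$.

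**Lemma 3.** *Let $f\in\mathcal D_g$ and $0<\tau<1$. Let $y\ne z$ be points of $S^1$, and let $I$ be a compact arc avoiding them. There is $C$ such that*
$$|f(x,y,z)-f(x',y,z)|\le C\,\delta_g(\gamma)^\tau$$
*for all $\gamma\in\Gamma$ and all $x,x'\in I\cap O(\gamma)$.*

*Proof.* By the Morse lemma, there is $R$ such that $\gamma o$ is within $R$ of the ray $[o,x)$ whenever $x\in O(\gamma)$. Let $N$ be the closed $R$-neighbourhood of the union of the rays from $o$ to $I$. Let $c$ be the unit-speed geodesic from $y$ to $z$.

The sets $N$ and $c$ have no common limit point at infinity. Hence all segments from $N$ to $c$ pass within a bounded distance of $o$. By Lemma 1,
$$\delta(p,c(t))\le C\delta(o,p)\,e^{-a|t|}\qquad(p\in N).$$
With $F$ as in §2, put
$$U_T(p)=F(p,c(-T),c(T))=B(p,c(-T))-B(p,c(T))+B(c(-T),c(T)).$$
Integrating Lemma 2 along $c$ gives $|\nabla U_T(p)|\le C\delta(o,p)^\tau$ on $N$, uniformly in $T$.

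Let $x\in I\cap O(\gamma)$. Join $\gamma o$ to $[o,x)$ by a segment of length at most $R$, and then follow the ray to $x$. This unit-speed path $p_t$ lies in $N$, and Lemma 1 gives $\delta(o,p_t)\le C\delta_g(\gamma)e^{-at}$. Thus
$$|U_T(p_t)-U_T(\gamma o)|\le C\delta_g(\gamma)^\tau.$$
Letting $t,T\to\infty$ gives $|f(x,y,z)-F(\gamma o,y,z)|\le C\delta_g(\gamma)^\tau$. The same bound holds for $x'$. ∎

### 3.2. Inequivalent metrics

For hyperbolic metrics, the next lemma is the inequality of Bishop and Steger [BS]. See [CT] for related results on hyperbolic groups. We give a direct proof of the version we need.

**Lemma 4.** *If $g$ and $g'$ are inequivalent, there is $s\in(0,\frac12)$ such that*
$$P_n(s):=\sum_{\gamma\in S_n}\big(\delta_g(\gamma)\delta_{g'}(\gamma)\big)^s\longrightarrow0 .$$

*Proof.* Let $\mathcal G$ be the space of ordered pairs of distinct points of $S^1$. Let $L$ and $L'$ be the Liouville currents of $g$ and $g'$. They are $\Gamma$-invariant Radon measures on $\mathcal G$, and the Liouville volume of $g$ on $T^1X$ is $L\otimes dt$.

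Both are ergodic, by ergodicity of the geodesic flow, so they are proportional or mutually singular. If they were proportional, Crofton's formula would make the marked length spectra proportional. The metrics would then be equivalent, by the marked length spectrum rigidity theorem of Otal and Croke [O, Cr]. So $L\perp L'$.

*A lower bound.* For $d(p,q)>2$, let $G_g(p,q)\subset\mathcal G$ be the set of $g$-geodesics that meet the unit ball about $p$ and then the unit ball about $q$. We claim that
$$\delta(p,q)\le C\,L(G_g(p,q)).\tag{2}$$
Suppose the second ball subtends the angle $\vartheta$ at a point $p'$ of the first. Its area is at least $\pi$. By polar coordinates about $p'$ and Lemma 1, its area is at most $C\vartheta/\delta(p,q)$. Thus the unit vectors based in the first ball and aimed at the second have Liouville volume at least $\delta(p,q)/C$. Each geodesic spends time at most $2$ in the first ball, which proves (2).

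*The exponent $\frac12$.* Let $n$ be large. Write each $\gamma\in S_n$ as $u^{-1}v$, with $|u|=\lfloor n/2\rfloor$ and $|v|=\lceil n/2\rceil$. Put
$$E_\gamma=G_g(uo,vo)\cup G_{g'}(uo,vo).$$
By (2), $\delta_g(\gamma)\le CL(E_\gamma)$ and $\delta_{g'}(\gamma)\le CL'(E_\gamma)$.

The identity lies on a word geodesic from $u$ to $v$. Consider any word-geodesic line with endpoints in $E_\gamma$, parametrized to be closest to $1$ at time $0$. By the Morse lemma, it is uniformly close to $u$, $1$ and $v$ at times $-|u|$, $0$ and $|v|$. This has three consequences:

- All the $E_\gamma$ lie in a fixed compact set $E\subset\mathcal G$.
- Their diameters tend to zero uniformly as $n\to\infty$.
- Each point lies in at most $M$ of the sets $E_\gamma$, $\gamma\in S_n$, with $M$ independent of $n$.

Given $\varepsilon>0$, choose disjoint compact sets $A,A'\subset E$ with $L(E\setminus A)<\varepsilon$ and $L'(E\setminus A')<\varepsilon$. For large $n$, every $E_\gamma$ misses $A$ or misses $A'$. Applying Cauchy–Schwarz to these two families separately gives
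$$P_n(\tfrac12)\le C\sum_{\gamma\in S_n}\sqrt{L(E_\gamma)L'(E_\gamma)}\le CM\sqrt\varepsilon\,\Big(\sqrt{L(E)}+\sqrt{L'(E)}\Big).$$
Hence $P_n(\frac12)\to0$.

*Lowering the exponent.* By Lemma 1 and the Morse lemma, there is $C_0$ such that
$$P_{m+n}(s)\le C_0P_m(s)P_n(s)\qquad(0\le s\le\tfrac12).$$
Choose $m\ge1$ with $C_0P_m(\frac12)<1$. By continuity, $C_0P_m(s)<1$ for some $s\in(0,\frac12)$. Iterating the inequality gives $P_n(s)\to0$. ∎

### 3.3. Conclusion of the proof

Let $f_i=\Psi_{g_i}(\omega_i)$, with $\sum f_i\in\mathbb Re$. Fix $y,z,I$ as in Lemma 3, and put $u_i=f_i(\cdot,y,z)$ on $I$. Then $\sum u_i$ is constant.

Since $\delta\le1$, a single $s<\frac12$ satisfies Lemma 4 for all the pairs $(g_1,g_i)$ with $i\ge2$. Apply Lemma 3 with $\tau=2s$, first to $u_1$ and then to $u_2,\dots,u_k$. We obtain
$$\operatorname{diam}u_1(I\cap O(\gamma))\le C\min\Big(\delta_{g_1}(\gamma)^{2s},\ \sum_{i\ge2}\delta_{g_i}(\gamma)^{2s}\Big)\le C\sum_{i\ge2}\big(\delta_{g_1}(\gamma)\delta_{g_i}(\gamma)\big)^s .$$
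Sum over $\gamma\in S_n$ and let $n\to\infty$. The interval $u_1(I)$ has Lebesgue measure zero, so it is a point.

Thus $f_1$ is locally constant in its first variable. It is alternating, so it is locally constant, and $f_1\in\mathbb Re=\mathbb R\,\Psi_{g_1}(K_{g_1}dA_{g_1})$. Injectivity of $\Psi_{g_1}$ gives the assertion for $\omega_1$. The other indices are treated in the same way. Since $\mathcal D_g$ depends only on $[g]$, the direct sum decomposition follows. ∎

## 4. The set $Z(f)$

From now on $X=\mathbb H^2$, using the auxiliary hyperbolic metric. Fix $f\in\mathcal C$.

The construction below is analogous to the decomposition of geodesic currents by Burger, Iozzi, Parreau and Pozzetti [BIPP]. Proposition 7 shows that the lamination pieces of their decomposition have no counterpart here. Lemma 6(b) is a version of the 3-region property of [BBCM].

Write $ab$ for the geodesic with endpoints $a,b$. Call it *null* if $f(\cdot,y,z)$ is constant on one arc of $S^1\setminus\{a,b\}$ whenever $y\ne z$ lie in the other arc. The condition is symmetric in the two arcs, because the cocycle identity gives
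$$f(x',y,z)-f(x,y,z)=f(y,x,x')-f(z,x,x').$$
A geodesic on $\Sigma$ is null if its lifts are. Write $a\sim b$ if $a=b$ or $ab$ is null.

**Lemma 5.** *The relation $\sim$ is a closed $\Gamma$-invariant equivalence relation. If two null geodesics cross, their four endpoints are equivalent.*

*Proof.* Invariance is clear. Closedness holds because separating $\{x,x'\}$ from $\{y,z\}$ is an open condition on geodesics.

Suppose $a\sim b\sim c$ are distinct. Let $A$ be the arc of $S^1\setminus\{a,c\}$ containing $b$, and let $y,z$ lie in the other arc. Then $f(\cdot,y,z)$ is constant on both components of $A\setminus\{b\}$, hence on $A$ by continuity. So $a\sim c$.

Suppose $a,b,c,d$ are in cyclic order, with $a\sim c$ and $b\sim d$. For $y,z\in(d,a)$, the function $f(\cdot,y,z)$ is constant on the overlapping arcs $(a,c)$ and $(b,d)$. So $a\sim d$. ∎

For a geodesic lamination $\mu$ on $\Sigma$, a *region* is a component $R$ of $\mathbb H^2\setminus\tilde\mu$. Its *gaps* are the components of $S^1\setminus\partial_\infty R$. Each gap is cut off by a side of $R$.

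**Lemma 6.** *Let $\mu$ be a nonempty geodesic lamination on $\Sigma$.*

*(a) For a dense set of triples in $\Theta$, the three points lie in three distinct gaps of some region.*

*(b) Suppose all leaves of $\mu$ are null. Then $f$ is constant on each product of three distinct gaps of a region $R$. The constant is a value of $f$ on $\Theta\cap(\partial_\infty R)^3$.*

*Proof.* (a) Choose a closed geodesic crossing $\mu$. Take distinct points $x,y,z$ among the endpoints of its lifts; such triples are dense. Translating a crossing leaf along these lifts shows that leaves cut off arbitrarily small neighbourhoods of each of the three points. So none of them is an endpoint of a leaf or an ideal point of a region.

The set of leaves separating $x$ from $\{y,z\}$ is therefore nonempty and closed. Their intersections with the geodesic $yx$ cannot tend to $y$, since a limit leaf would end at $y$. Let $\ell$ be the first such leaf met when travelling from $y$ to $x$.

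Separation is an open condition, so no leaf meets $yx$ immediately before $\ell$. Thus $\ell$ is a side of a region $R$ lying just before it. The gap cut off by $\ell$ contains $x$, but neither $y$ nor $z$. If $y$ and $z$ were in the same gap of $R$, its side would be an earlier separating leaf.

(b) Nullity of the sides lets us move each point within its gap without changing $f$. Move each point towards the counterclockwise endpoint of its gap. These three endpoints are distinct, so continuity gives the claim. ∎

Let $\tilde\Lambda$ be the set of null geodesics that cross no null geodesic. It is closed and invariant, and its members are disjoint. It is therefore the lift of a geodesic lamination $\Lambda$, possibly empty. By Lemma 5, a null geodesic belongs to $\tilde\Lambda$ exactly when the class of its endpoints does not have points on both sides of it.

**Proposition 7.** *The lamination $\Lambda$ is a finite union of simple closed geodesics.*

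*Proof.* We use two standard facts; see [CEG, §I.4.2] and [CB, Chapter 4].

- A geodesic lamination consists of finitely many minimal sublaminations and finitely many leaves spiralling onto them.
- A minimal lamination $\lambda$ that is not a closed geodesic fills an open subsurface $W$. Its frontier $\partial W$ is a possibly empty geodesic multicurve. The complement $W\setminus\lambda$ consists of finitely many finite-sided ideal polygons and one crown at each end of $W$.

A lift of a crown has ideal vertices $(v_i)_{i\in\mathbb Z}$, with each $v_iv_{i+1}$ a leaf of $\tilde\lambda$. The vertices converge to the endpoints $v_{\pm\infty}$ of a lift of a component of $\partial W$. The cyclic stabilizer of the lift shifts the indices.

No leaf of $\Lambda$ spirals onto a closed geodesic. Otherwise some leaf $ab$ of $\tilde\Lambda$ has $b$, but not $a$, fixed by a nontrivial $\gamma\in\Gamma$. Then $\gamma a\sim b\sim\gamma^{-1}a$, and the points $\gamma^{\pm1}a$ lie on opposite sides of $ab$. This is impossible.

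It remains to exclude a minimal $\lambda\subset\Lambda$ that is not closed. Let $W$ be the subsurface it fills, and put $\mu=\lambda\cup\partial W$. The vertices of a lifted crown are all equivalent, so $v_{-\infty}\sim v_{+\infty}$ by closedness. Hence every leaf of $\mu$ is null.

Let $P$ be a component of the preimage of $W$. Its gaps have pairwise disjoint closures. Let $\Theta_P\subset\Theta$ be the open set of triples with no two points in the same closed gap of $P$. If $W=\Sigma$, then $P=\mathbb H^2$ and $\Theta_P=\Theta$.

*Claim: $f(\Theta_P)$ is countable.* Let $V$ be the set of values of $f$ on the sets $\Theta\cap(\partial_\infty R)^3$, where $R\subset P$ is a region of $\mu$. This set is countable.

It is also compact. There are finitely many such regions modulo $\Gamma$, and each polygon contributes finitely many values. For a crown, order a triple as $(v_i,v_j,v_k)$ with $-\infty\le i<j<k\le+\infty$. The stabilizer moves $j$ into a fixed finite set. For fixed $j$, these triples form a compact subset of $\Theta$.

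By Lemma 6(a), a dense set of triples in $\Theta_P$ lie in three distinct gaps of a region $R$ of $\mu$. Such an $R$ lies in $P$. Otherwise $\partial_\infty R$ would lie in a closed gap of $P$. The complement of that closed gap contains at least two points of the triple, and it lies in a single gap of $R$.

By Lemma 6(b), $f$ takes values in $V$ on this dense set. Since $V$ is closed, $f(\Theta_P)\subset V$. This proves the claim.

Now take distinct $a,b\in\partial_\infty P$ lying in no closed gap. Let $A$ be one arc of $S^1\setminus\{a,b\}$, and let $y\ne z$ lie in the other.

- If $y,z$ are not in a common closed gap, then $A\times\{y\}\times\{z\}\subset\Theta_P$. The continuous function $f(\cdot,y,z)$ has countable image on $A$, so it is constant there.
- If $y,z$ are in a common closed gap, that closed gap is disjoint from $A$. Its side is null, so again $f(\cdot,y,z)$ is constant on $A$. When $y$ or $z$ is an endpoint of the gap, this follows by continuity.

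Thus $a\sim b$. Such points are dense in the perfect set $\partial_\infty P$, so all of $\partial_\infty P$ lies in one class. But a leaf of $\tilde\lambda$ in $P$ has points of $\partial_\infty P$ on both sides. This contradicts $\lambda\subset\Lambda$. ∎

Let $\tilde Z$ be the union of the convex hulls of the classes with at least two points, and define $Z(f)=\tilde Z/\Gamma$.

By Lemma 5, these hulls are pairwise disjoint, and their sides are exactly the leaves of $\tilde\Lambda$. So each hull is a leaf of $\tilde\Lambda$ or the closure of a region of $\Lambda$. By Proposition 7, $Z(f)$ is a finite disjoint union of simple closed geodesics and compact subsurfaces with geodesic boundary. Its frontier is $\Lambda$, and
$$\text{a complete geodesic is null if and only if it lies in }Z(f).\tag{3}$$

The relation $\sim$ is defined using only $f$ and the cyclic order, so $Z(\phi f)=\phi(Z(f))$. All geodesics are null exactly when $f$ is locally constant. This proves Theorem C(1).

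## 5. Stabilizers and discreteness

**Lemma 8.** *The group $T(f)$ fixes $f$.*

*Proof.* Let $c\subset Z(f)$ be a simple closed geodesic, and apply Lemma 6 with $\mu=c$. For each region $R$, the twist about $c$ has a lift that fixes $\partial_\infty R$ pointwise and preserves each gap. So $f$ and its image under the twist agree on every product of three distinct gaps of $R$. The union of these products over all $R$ is dense. ∎

**Proposition 9.** *If $\phi_nf\to f$, then the $\phi_n$ lie in finitely many left cosets of $T(f)$.*

*Proof.* Write $Z=Z(f)$ and $f_n=\phi_nf$.

*Step 1: $\phi_n(Z)=Z$ for large $n$.* Let $c$ be a closed geodesic, not necessarily simple, that fills a component of $Z$. If the component is a curve, take the curve itself.

The geodesic $\phi_n(c)$ is null for $f_n$. Since separation is an open condition, every limit of lifts of these geodesics, as $n\to\infty$, is null for $f$. By (3) and compactness, $\phi_n(c)$ eventually lies in a regular neighbourhood of $Z$. It is then homotopic into $Z$, and so lies in $Z$ by convexity. The subsurface it fills also lies in $Z$.

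Applying this to each component gives $\phi_n(Z)\subset Z$ for large $n$. The two-dimensional parts have equal area, so they coincide. The numbers of remaining curve components are equal, so these coincide too.

*Step 2: if $c$ is a simple closed geodesic disjoint from $Z$, then $\phi_n(c)$ takes finitely many values.* We first show that for every $\varepsilon>0$ there is $N$ with the following property:

$(*)$ If at least $N$ lifts of $c$ separate $\{x,x'\}$ from $\{y,z\}$, then $|f(x,y,z)-f(x',y,z)|\le\varepsilon$.

Distinct lifts of $c$ are uniformly separated. So for large $N$, the geodesics $xx'$ and $yz$ are far apart. If an isometry sends $(x,y,z)$ to $(\pm1,0,\infty)$, it then sends $x'$ close to $\pm1$. Thus the two triples are close in a $\mathrm{PSL}_2(\mathbb R)$-invariant Riemannian metric on $\Theta$. By cocompactness, $f$ is uniformly continuous for this metric, which proves $(*)$.

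Transporting $(*)$ by a lift of $\phi_n$ shows that it holds for the pair $(f_n,\phi_n(c))$, with the same $N$.

Suppose that $\phi_n(c)$ takes infinitely many values. Along a subsequence, its length tends to infinity, and $\phi_n(c)$ divided by its length converges to a nonzero measured lamination $\nu$.

Suppose that a lifted leaf of $\operatorname{supp}\nu$ separates $\{x,x'\}$ from $\{y,z\}$. The open set of geodesics that do so has positive $\nu$-measure. Hence the number of lifts of $\phi_n(c)$ in this set tends to infinity. By $(*)$,
$$f_n(x,y,z)-f_n(x',y,z)\to0,$$
so $f(x,y,z)=f(x',y,z)$. Thus every leaf of $\operatorname{supp}\nu$ is null, and $\operatorname{supp}\nu\subset Z$.

On the other hand, by Step 1, the simple closed geodesics $\phi_n(c)$ are eventually disjoint from $Z$. By the collar lemma they avoid a fixed neighbourhood of $Z$. This is a contradiction.

*Step 3.* Let $\mathcal F$ consist of the components of $\Lambda$, together with finitely many simple closed geodesics filling each component of $\Sigma\setminus Z$ that is not a pair of pants. Let $G$ be the group of mapping classes preserving $Z$ and each member of $\mathcal F$. By Steps 1 and 2, the $\phi_n$ lie in finitely many left cosets of $G$.

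Clearly $T(f)\le G$. By the Alexander method [FM, §2.3], a finite-index subgroup of $G$ preserves each component of $\Sigma\setminus\Lambda$ and each side of each curve of $\Lambda$, and is trivial on each component of $\Sigma\setminus Z$, viewed as a punctured surface. Its elements have representatives supported in a regular neighbourhood of $Z$. The mapping class group of a compact surface relative to its boundary is generated by Dehn twists [FM, Chapter 4]. So these elements lie in $T(f)$, and $[G:T(f)]<\infty$. ∎

*Proof of Theorem C(2) and (3).* Lemma 8 and Proposition 9, applied to sequences in the stabilizer, give (2).

If (3) failed, then, since the action is isometric, there would be a sequence $\phi_nf\to f$ with $\phi_nf\ne f$. By Proposition 9 and Lemma 8, this sequence takes only finitely many values, which is impossible. ∎

## 6. Proof of Theorem A

We first construct the classes that show the condition in Theorem A(2) is necessary.

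**Lemma 10.** *Let $Q$ be a pair of pants. The mapping classes preserving $Q$ and each of its three ends fix an infinite-dimensional subspace of $\mathcal C$ pointwise.*

*Proof.* Let $P$ be a component of the preimage of $Q$, with stabilizer $\Gamma_P$. Define $\Theta_P$ as in Proposition 7. Let $Q^*$ be $Q$ with its complete finite-area hyperbolic metric. Collapsing each closed gap of $P$ to a point gives the standard continuous $\Gamma_P$-equivariant surjection
$$\rho\colon S^1\to\partial\widetilde{Q^*}.$$

For a compactly supported 2-form $\omega$ on $Q^*$, let $h_\omega$ be the cocycle given by integration over ideal triangles, extended by zero on degenerate triples. As in §2, it is continuous on distinct triples. For $t\in\Theta$, define
$$f_\omega(t)=\sum_{\gamma\in\Gamma/\Gamma_P}h_\omega(\rho(\gamma^{-1}t)).$$

The term indexed by $\gamma$ vanishes outside $\gamma\Theta_P$. These open sets are pairwise disjoint. Indeed, if $\gamma P\neq P$, the complement of one closed gap of $P$ lies in a gap of $\gamma P$. So at most one term is nonzero at each triple. Hence $f_\omega$ is an alternating $\Gamma$-invariant cocycle, and $\|f_\omega\|=\|h_\omega\|$.

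*Continuity.* The function $f_\omega$ is continuous on the open set $\Gamma\Theta_P$ and vanishes outside it. It suffices to show that $\{|f_\omega|\ge\varepsilon\}$ is closed in $\Theta$ for every $\varepsilon>0$.

The area of an ideal triangle outside the ball of radius $r$ about its centre tends to zero as $r\to\infty$. Hence, if $|h_\omega|\ge\varepsilon$ at a triple, its centre projects to a fixed compact subset of $Q^*$. Thus $\{|h_\omega|\ge\varepsilon\}=\Gamma_PE$ for a compact set $E$ of distinct triples. It follows that
$$\{|f_\omega|\ge\varepsilon\}=\Gamma\rho^{-1}(E).$$
The set $\rho^{-1}(E)$ is compact in $\Theta$, and $\Gamma$ acts properly. So $\Gamma\rho^{-1}(E)$ is closed, and $f_\omega\in\mathcal C$.

*Invariance.* The pure mapping class group of a thrice-punctured sphere is trivial. So a mapping class as in the statement has a lift $\tilde\phi$ that fixes $\partial_\infty P$ pointwise and preserves each gap. Then $\rho\tilde\phi=\rho$, so $f_\omega\circ\tilde\phi=f_\omega$ on $\Theta_P$, and hence on $\Gamma\Theta_P$. This last set is $\tilde\phi$-invariant, so both functions vanish outside it.

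*Dimension.* Fix $r$ so that the ball of radius $r$ about the centre of an ideal triangle contains half its area. Choose compactly supported forms $\omega_n=w_n\,dA$ with $0\le w_n\le1$, such that $w_n=1$ on some metric ball of radius $r$ and the supports leave every compact subset of $Q^*$. Then $\|f_{\omega_n}\|\ge\pi/2$, while $f_{\omega_n}\to0$ pointwise by dominated convergence. This cannot happen in a finite-dimensional space of functions. ∎

*Proof of Theorem A.* (1) A mapping class sends $\mathcal D_g$ to $\mathcal D_{\phi g}$, so it permutes the summands in Theorem B. The stabilizer of $[g]$ is finite, because a self-homothety of $(\Sigma,g)$ is an isometry and the isometry group is finite.

Let $V\subset\mathcal D$ be finite-dimensional and $H$-invariant, with $V\not\subset\mathbb Re$. The classes $[g]$ for which $V$ has nonzero projection to $\mathcal D_g/\mathbb Re$ form a nonempty finite $H$-invariant set. So $H$ is finite. Conversely, if $H$ is finite, the orbit of any element of $\mathcal D\setminus\mathbb Re$ spans a finite-dimensional invariant subspace.

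(3) By Theorem C(3), a relatively compact orbit is finite. Orbits in a finite-dimensional invariant subspace are bounded, hence finite. The common stabilizer of the vectors of a basis therefore has finite index.

(2) Suppose a finite-dimensional $H$-invariant subspace contains some $f\notin\mathbb Re$. By (3) and Theorem C(2), $H\cap T(f)$ has finite index in $H$. Since $Z(f)\ne\Sigma$, its complement contains a pair of pants. This pair of pants is preserved by $T(f)$, so it has finite $H$-orbit.

Conversely, suppose a pair of pants has finite $H$-orbit. By Lemma 10, a finite-index subgroup of $H$ fixes an infinite-dimensional subspace pointwise. Any element of that subspace outside $\mathbb Re$ has a finite $H$-orbit. This orbit spans a nonzero finite-dimensional invariant subspace other than $\mathbb Re$. ∎

*Proof of Corollary D.* The map from homogeneous quasimorphisms to $H_b^2(\Gamma)$ is equivariant, and its kernel is $\mathrm{Hom}(\Gamma,\mathbb R)$. By Stokes' theorem, it sends $q^g_\alpha$ to $\Psi_g(d\alpha)$. Its image meets $\mathbb Re$ trivially, because $e$ is nonzero in ordinary cohomology. Now apply Theorem A(1). ∎
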